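\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\aP}{\mathfrak{a}_{P}}
\newcommand{\Hm}{\mathbb{H}^{-\frac12}(\partial\Omega)}
\newcommand{\Hp}{\mathbb{H}^{\frac12}(\partial\Omega)}

\begin{document}
\title[The Calder\'on problem with resonant droplets]{The Calder\'on problem with resonant droplets:\\ Homogenization by harmonic replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghandriche and Sini proposed to linearize the Calder\'on problem by filling the medium with $M\gg1$ small droplets driven near a resonance. Their method rests on a homogenization theorem: the resulting Neumann to Dirichlet map is close, in operator norm, to that of a medium whose coefficient is shifted by a negative constant $-P^2$. We give a short proof of this theorem, with no point-interaction approximation. We replace the field, in each cell, by the harmonic function with the same boundary values, and we show that
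\medskip
\begin{enumerate}
\item within one cell, the field is controlled by its harmonic replacement, on which the droplet acts as the constant $-P^2$;
\medskip
\item the replaced field, which gives the same measurements, solves the effective problem up to a small error.
\end{enumerate}
\medskip
The error bound improves from about $P^6M^{-1/6}$ to $PM^{-1/3}$. A Lipschitz domain and a bounded coefficient are enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{General introduction}

Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain, occupied by an acoustic medium with a real coefficient $n^2\in\LL^\infty(\Omega)$. At the frequency $\omega$, the pressure solves $(\Delta+\omega^2n^2)p=0$ in $\Omega$. The Neumann to Dirichlet (NtD) map sends $\partial_\nu p$ to $p|_{\partial\Omega}$, and the Calder\'on problem asks for $n^2$ given this map. For the conductivity equation, the question was raised in \cite{Calderon}. Uniqueness was proved in \cite{SU} and a reconstruction procedure was given in \cite{Nachman}. We refer to \cite{CGR} for reconstruction at low regularity.
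\bigskip

In \cite{GS}, Ghandriche and Sini inject a cluster of resonant droplets before measuring. They prove that the cluster shifts $\omega^2n^2$ by a tunable constant $-P^2$, and they linearize the inverse problem for large $P$. The first of these two steps, \cite[Theorem 1.1]{GS}, takes up most of their paper. Its proof derives a Foldy--Lax system coupling all the droplets, inverts this system uniformly in their number, and compares it with a Lippmann--Schwinger equation. This route is also used for bubbly media, see \cite{AZ,ACCS}. The theorem was carried over to elasticity, with the same rate, in \cite{DST}. Anjana and Sini \cite{AS} extended it to random configurations, which we do not treat, again through the Foldy--Lax system.

Constant potentials generated by many small obstacles have a longer history. See \cite{RT,CM} for Dirichlet holes and \cite{FHT,CCF} for point interactions. For holes, Khrabustovskyi and Post \cite{KP} obtain operator norm rates by comparing two quadratic forms cell by cell.
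\bigskip

In this work, we prove the theorem of Ghandriche and Sini by a cell by cell comparison in the spirit of \cite{KP}. The energy of the droplet problem is indefinite, so we first remove the resonant part of the field. This is done in two steps:
\begin{enumerate}
\item We split the field, in each cell, into a harmonic function and a function vanishing on the boundary of the cell. The second part solves a problem with one droplet, and it is controlled by the first.
\item We show that the harmonic parts, glued together, almost solve the effective problem. The stability of that problem then accounts for all the multiple scattering.
\end{enumerate}
The splitting is the classical static condensation of domain decomposition and multiscale methods, see \cite{TW,HW}, and \cite{CHW} for the Helmholtz equation. The spectral computation for one droplet, \textbf{Lemma \ref{Lem-droplet}}, is that of \cite[Subsection 5.5]{GS}, in the form of \cite[Lemma 2.1]{AS}; we include its proof. Otherwise we use only textbook facts: the maximum principle, the mean value property, the Poincar\'e and trace inequalities, and the Fredholm alternative.
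\bigskip

We now describe the model of \cite{GS}. The droplets are $D_j=z_j+aB$, $j=1,\dots,M$, where $B$ is a fixed bounded domain and $0<a<1$. Their union is $D$. They have a fixed mass density $\rho_1>0$ and the bulk modulus $k_1=k_0a^2$, with $k_0>0$ fixed. For a bounded domain $E$, the Newtonian operator
\[
N_E(w)(x):=\int_E\Phi_0(x,y)\,w(y)\,dy,\qquad \Phi_0(x,y):=\frac{1}{4\pi|x-y|},
\]
is compact and self-adjoint on $\LL^2(E)$. We fix an eigenvalue $\lambda=\lambda^B_{n_0}>0$ of $N_B$. We denote by $\Pi$ the orthogonal projection on its eigenspace and assume that $m:=\|\Pi1\|_{\LL^2(B)}\neq0$. Given $0<h<1$ and $c_{n_0}<0$, we set\footnote{The introduction of \cite{GS} writes $\omega_0$ for $\rho_1=1$. There, $m^2$ appears as $\langle1;\overline e_{n_0}\rangle^2_{\LL^2(B)}$, where $\overline e_{n_0}=\Pi1/m$ is the normalized eigenfunction.}
\begin{equation}\label{frequency}
\omega^2:=\omega_0^2\Big(1-\frac{c_{n_0}a^h}{k_0}\Big),\qquad
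\omega_0^2:=\frac{k_0}{\rho_1\lambda},\qquad
P^2:=-\frac{k_0\,m^2}{\lambda\,c_{n_0}}.
\end{equation}
Throughout, $P\geq P_0$, where $P_0>0$ is arbitrary but fixed. We allow $P$ to depend on $a$.

\begin{assumption}\label{Ass}
Let $d:=a^{\frac{1-h}{3}}$. There are disjoint open cubes $\Omega_1,\dots,\Omega_M\subset\Omega$ of side $d$, and constants $\theta,L>0$ independent of $a$, such that
\[
D_j\subset\Omega_j,\qquad \dist(D_j;\partial\Omega_j)\geq\theta d,\qquad j=1,\dots,M,
\]
and every point of $\Omega_r:=\Omega\setminus\bigcup_j\overline{\Omega_j}$ is within distance $Ld$ of $\partial\Omega$.
\end{assumption}

For small $a$, this includes the periodic distribution of \cite[Assumption 1]{GS}. Indeed, there $z_j$ has a fixed position inside its cube and $a/d\to0$, while $\Omega_r$ consists of the cells that meet $\partial\Omega$. Note that $M\sim d^{-3}$.

For $g\in\Hm$, the perturbed problem is
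\begin{equation}\label{Eq-v}
\begin{cases}
\big(\Delta+\omega^2n^2(1-\chi_D)+\omega^2\dfrac{\rho_1}{k_1}\chi_D\big)v^g=0&\text{in }\Omega,\\
\partial_\nu v^g=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the effective problem is
\begin{equation}\label{Eq-u}
\begin{cases}
(\Delta+\omega^2n^2-P^2)u^g=0&\text{in }\Omega,\\
\partial_\nu u^g=g&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Both are understood weakly in $\HH^1(\Omega)$. Their NtD maps are $\Lambda_D(g):=\gamma v^g$ and $\Lambda_P(g):=\gamma u^g$, where $\gamma$ is the trace on $\partial\Omega$. As the coefficients are real, it is enough to consider real-valued functions.

\subsection{From the NtD map $\Lambda_D$ to the effective map $\Lambda_P$: Theorem \ref{Thm-main}}

We use the norms and the bilinear form
\begin{gather*}
\|u\|_{P,E}^2:=\int_E\big(|\nabla u|^2+P^2u^2\big),\qquad \|u\|_P:=\|u\|_{P,\Omega},\\
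\aP(u,\varphi):=\int_\Omega\big(\nabla u\cdot\nabla\varphi+(P^2-\omega^2n^2)\,u\varphi\big).
\end{gather*}
By the Fredholm alternative, \eqref{Eq-u} is well posed exactly when there is $\beta\geq1$ such that
\begin{equation}\label{stability}
\|u\|_P\leq\beta\sup_{\|\varphi\|_P\leq1}|\aP(u,\varphi)|,\qquad u\in\HH^1(\Omega).
\end{equation}
If $\omega^2\|n^2\|_{\LL^\infty(\Omega)}\leq(1-\eta)P^2$ with $0<\eta<1$, then $\aP(u,u)\geq\eta\|u\|_P^2$, and we can take $\beta=1/\eta$.

\begin{theorem}\label{Thm-main}
Let $\Omega$ be Lipschitz, $n^2\in\LL^\infty(\Omega)$ and $0<h<1$. Suppose that \eqref{frequency}, \eqref{stability} and \textbf{Assumption \ref{Ass}} hold, and set
\[
\varepsilon:=P\,a^{\frac{1-h}{3}}+P^{-2}a^h.
\]
There are $\varepsilon_0,C>0$, depending only on $\Omega$, $B$, $\lambda$, $k_0$, $\rho_1$, $\|n^2\|_{\LL^\infty(\Omega)}$, $\theta$, $L$ and $P_0$, with the following property. If $\beta\varepsilon\leq\varepsilon_0$, then \eqref{Eq-v} is well posed and
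\begin{equation}\label{rate}
\|\Lambda_D-\Lambda_P\|_{\mathcal L(\Hm,\Hp)}\leq C\beta^2\varepsilon.
\end{equation}
\end{theorem}

In \cite[Theorem 1.1 and Remark 1.4]{GS}, one has $\frac13<h<1$ and $P^2>\omega_0^2\|n^2\|_{\LL^\infty(\Omega)}$. That theorem is contained in the following statement.

\begin{corollary}\label{Cor}
Let $\frac14\leq h<1$ and $P_0^2>\omega_0^2\|n^2\|_{\LL^\infty(\Omega)}$. If $Pa^{\frac{1-h}{3}}$ is small enough, then \eqref{Eq-v} and \eqref{Eq-u} are well posed and, for every $0<\delta<\frac95$,
\begin{equation}\label{GS-rate}
\|\Lambda_D-\Lambda_P\|_{\mathcal L(\Hm,\Hp)}\lesssim P\,a^{\frac{1-h}{3}}\lesssim a^{\frac{(1-h)(9-5\delta)}{18(3-\delta)}}\,P^6.
\end{equation}
In particular, for fixed $P$, $\langle(\Lambda_D-\Lambda_P)f;g\rangle\to0$ as $a\to0$, uniformly for $f,g$ in bounded subsets of $\Hm$.
\end{corollary}

\begin{proof}
Since $h\geq\frac14$, we have $a^h\leq d$, and so $\varepsilon\lesssim Pd$. Also $\omega^2/\omega_0^2-1=m^2a^h/(\lambda P^2)\lesssim Pd$. Hence, for small $Pd$, we have $\omega^2\|n^2\|_{\LL^\infty(\Omega)}\leq(1-\eta)P^2$ with a fixed $\eta>0$, and \textbf{Theorem \ref{Thm-main}} applies with $\beta=1/\eta$. The second inequality holds because $P\geq P_0$ and $\frac{9-5\delta}{18(3-\delta)}\leq\frac16$.
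\end{proof}

\begin{remark}
We add two observations on the hypotheses.
\begin{enumerate}
\item When $P$ grows, \cite[Remark 1.2]{GS} requires the right-hand side of \eqref{GS-rate} to be small. This implies our condition that $Pd$ be small. The $C^2$-regularity of $\Omega$, the $\mathbb W^{1,\infty}$-regularity of $n^2$ and the well-posedness of the problem without droplets, all assumed in \cite{GS}, are not needed.
\item The sign of $P^2-\omega^2n^2$ matters only through $\beta$. Let $P>0$ be any fixed number for which \eqref{Eq-u} is well posed at the frequency $\omega_0$. Passing from $\omega_0$ to $\omega$ changes $\aP$ by a form of norm $\mathcal O(a^h)$. So $\beta$ stays bounded as $a\to0$, and the same rate holds.
\end{enumerate}
\end{remark}

\subsection{The linearization of the effective map $\Lambda_P$: Theorem \ref{Thm-lin}}

To show what the new rate gives for the inverse problem, we recall the linearization \cite[Theorem 1.5]{GS}. It is not used in the proof of \textbf{Theorem \ref{Thm-main}}. For $f\in\Hm$, let $q^f$ and $W^f$ solve
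\[
\begin{cases}
(\Delta-P^2)q^f=0&\text{in }\Omega,\\ \partial_\nu q^f=f&\text{on }\partial\Omega,
\end{cases}
\qquad
\begin{cases}
(\Delta-P^2)W^f=-n^2q^f&\text{in }\Omega,\\ \partial_\nu W^f=0&\text{on }\partial\Omega.
\end{cases}
\]

\begin{theorem}\label{Thm-lin}
If $P^2\geq2\omega^2\|n^2\|_{\LL^\infty(\Omega)}$, then, with $C$ depending only on $\Omega$ and $P_0$,
\[
\big\|\Lambda_P(f)-\gamma q^f-\omega^2\gamma W^f\big\|_{\Hp}\leq C\,\omega^4\|n^2\|^2_{\LL^\infty(\Omega)}\,P^{-4}\,\|f\|_{\Hm}.
\]
\end{theorem}

By \textbf{Corollary \ref{Cor}}, for $h\geq\frac14$ and large $P$, the measured map $\Lambda_D$ has the same expansion, with an $\mathcal O(P^{-4})$ remainder, as soon as $M\gtrsim P^{15}$. The rate of \cite{GS} would call for $M\gtrsim P^{60}$. We do not discuss the final reconstruction of $n^2$ from $W^f$, for which we refer to \cite{GS}.
\bigskip

The rest of the paper is arranged as follows. \textbf{Section \ref{Sec-lin}} contains the few lines needed for \textbf{Theorem \ref{Thm-lin}}. In \textbf{Section \ref{Sec-main}}, we prove \textbf{Theorem \ref{Thm-main}}. Two elementary lemmas used there are proved in \textbf{Section \ref{Sec-app}}.

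\section{Proof of Theorem \ref{Thm-lin}}\label{Sec-lin}

This is the Born expansion of \cite{GS}, written in the norm $\|\cdot\|_P$. Let $(\cdot,\cdot)_P$ be the corresponding inner product, and define $K$ on $\HH^1(\Omega)$ by $(Kw,\varphi)_P=\omega^2\int_\Omega n^2w\varphi$. Its norm is at most $\omega^2\|n^2\|_{\LL^\infty(\Omega)}P^{-2}\leq\frac12$. The weak formulations give $u^f=q^f+Ku^f$ and $Kq^f=\omega^2W^f$. Therefore
\[
u^f-q^f-\omega^2W^f=K^2u^f,\qquad \|u^f\|_P\leq2\|q^f\|_P\lesssim\|f\|_{\Hm}.
\]
Taking traces proves \textbf{Theorem \ref{Thm-lin}}.

\section{Proof of Theorem \ref{Thm-main}}\label{Sec-main}

The proof goes from one droplet to one cell, and then to $\Omega$. The symbols $\lesssim$ and $\mathcal O$ hide constants that depend only on the quantities listed in the theorem. We set
\[
t:=-\frac{c_{n_0}a^h}{k_0}=\frac{m^2a^h}{\lambda P^2},\qquad
\tau:=\frac{\omega^2\rho_1}{k_1}=\frac{1+t}{\lambda a^2},\qquad
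\qq:=\omega^2n^2,
\]
and $V:=\qq\,(1-\chi_D)+\tau\chi_D$. The equation in \eqref{Eq-v} then reads $-\Delta v=Vv$. Since $\varepsilon\leq\varepsilon_0$, we can make $Pd$ and $t$ as small as we wish by the choice of $\varepsilon_0$. In particular, $|\qq|\lesssim1\lesssim P$.

\subsection{The response of one droplet}

The resonance enters only through the following lemma.

\begin{lemma}\label{Lem-droplet}
The operator $T_j:=(\tau^{-1}I-N_{D_j})^{-1}$ exists on $\LL^2(D_j)$, and
\begin{equation}\label{T}
d^{-3}\|T_jw\|_{\LL^1(D_j)}\lesssim P^2\|w\|_{\LL^\infty(D_j)},\qquad
d^{-3}\int_{D_j}T_j1=-P^2+\mathcal O(a^h).
\end{equation}
\end{lemma}
\begin{proof}
See \textbf{Subsection \ref{App-droplet}}.
\end{proof}

\subsection{Harmonic replacement in one cell}

For $\varphi\in\HH^1(\Omega)$, let $\Hr\varphi\in\HH^1(\Omega)$ be the function that equals $\varphi$ in $\Omega_r$, is harmonic in each $\Omega_j$, and satisfies $\Hr\varphi-\varphi\in\HH^1_0(\Omega_j)$ for each $j$. In each cube, $\nabla\Hr\varphi$ is orthogonal to the gradients of $\HH^1_0(\Omega_j)$. Hence
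\begin{equation}\label{symmetry}
\gamma\Hr\varphi=\gamma\varphi,\qquad
\int_\Omega\nabla\Hr v\cdot\nabla\varphi=\int_\Omega\nabla\Hr v\cdot\nabla\Hr\varphi=\int_\Omega\nabla v\cdot\nabla\Hr\varphi,
\end{equation}
for all $v,\varphi\in\HH^1(\Omega)$.

We fix a cube $Q=\Omega_j$ and use the notations
\[
[w]:=d^{-3}\int_Qw,\qquad |w|_p:=\big[\,|w|^p\big]^{1/p},\qquad |w|_D:=\|w\|_{\LL^\infty(D_j)}.
\]
Each point of $D_j$ is the center of a ball of radius $\theta d$ contained in $Q$. So the mean value property gives
\begin{equation}\label{mean-value}
|w|_D\lesssim|w|_2\qquad\text{if $w$ is harmonic in $Q$.}
\end{equation}
By orthogonality, $|\nabla(\Hr\varphi-\varphi)|_2\leq|\nabla\varphi|_2$. The Poincar\'e inequalities for $\varphi-[\varphi]$ and for $\Hr\varphi-\varphi$, followed by \eqref{mean-value}, give
\begin{equation}\label{Poincare}
\big|\varphi-[\varphi]\big|_2+\big|\Hr\varphi-[\varphi]\big|_2+\big|\Hr\varphi-[\varphi]\big|_D\lesssim d\,|\nabla\varphi|_2.
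\end{equation}
Finally, let $G$ be the Dirichlet Green kernel of $-\Delta$ in $Q$. The function $(\Phi_0-G)(\cdot,y)$ is harmonic with boundary values $\Phi_0(\cdot,y)$. By the maximum principle, $0\leq G\leq\Phi_0$ and
\begin{equation}\label{Green-1}
|(\Phi_0-G)(x,y)|\leq\frac{1}{4\pi\theta d},\qquad x\in Q,\ y\in D_j.
\end{equation}
Integrating $\Phi_0^2$ over a ball of radius $\sqrt3\,d$, we also get
\begin{equation}\label{Green-2}
\|G(\cdot,y)\|_{\LL^2(Q)}=\|G(y,\cdot)\|_{\LL^2(Q)}\lesssim d^{\frac12},\qquad y\in Q.
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{Lem-cell}
Let $v\in\HH^1(\Omega)$ satisfy $-\Delta v=Vv$ in $Q$, and let $u:=\Hr v$. Then $|v|_2\lesssim P^2|u|_2$ and, for every $\varphi\in\HH^1(\Omega)$,
\begin{equation}\label{cell}
\Big|\int_Q\Big(Vv\,\Hr\varphi-(\qq-P^2)\,u\varphi\Big)\Big|\lesssim\varepsilon\,\|u\|_{P,Q}\,\|\varphi\|_{P,Q}.
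\end{equation}
\end{lemma}

\begin{proof}
We write $\chi:=\chi_{D_j}$ and
\[
Vv=\sigma+\qq\,(1-\chi)\,v,\qquad \sigma:=\tau\chi v,\qquad s:=|\sigma|_1+|v|_2,
\]
so that $|Vv|_1\lesssim s$. We divide the proof into three steps.
\medskip

\noindent(1) \emph{A priori estimate.} As $v-u\in\HH^1_0(Q)$ and $-\Delta(v-u)=Vv$, we have
\begin{equation}\label{representation}
v(x)=u(x)+\int_QG(x,y)\,(Vv)(y)\,dy,\qquad x\in Q.
\end{equation}
On $D_j$, we have $v=\tau^{-1}\sigma$, and \eqref{representation} becomes $\tau^{-1}\sigma-N_{D_j}\sigma=u+e$, where
\[
e(x):=\int_{D_j}(G-\Phi_0)(x,y)\,\sigma(y)\,dy+\int_{Q\setminus D_j}G(x,y)\,\qq(y)\,v(y)\,dy.
\]
Thus $\sigma=T_j(u+e)$ on $D_j$. We estimate $v-u$ by Minkowski's inequality and \eqref{Green-2}. We estimate $e$ by \eqref{Green-1}, the Cauchy--Schwarz inequality and \eqref{Green-2}. This gives
\begin{equation}\label{remainders}
|v-u|_2\lesssim d^2|Vv|_1\lesssim d^2s,\qquad |e|_D\lesssim d^2|\sigma|_1+d^2|v|_2=d^2s.
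\end{equation}
Then, by \eqref{T} and \eqref{mean-value},
\[
s\lesssim P^2|u+e|_D+|u|_2+|v-u|_2\lesssim P^2|u|_2+(Pd)^2s.
\]
Since $Pd$ is small, the last term is absorbed, and
\begin{equation}\label{apriori}
s\lesssim P^2|u|_2.
\end{equation}
This proves the first assertion.
\medskip

\noindent(2) \emph{The case of a constant test function.} We have
\[
Vv-(\qq-P^2)u=(\sigma+P^2u)+\qq\,(1-\chi)(v-u)-\qq\,\chi u.
\]
For the first term, we write $\sigma=[u]\,T_j1+T_j(u-[u]+e)$ on $D_j$. We then use \eqref{T}, \eqref{Poincare} for $u=\Hr u$, and \eqref{remainders}, to get
\[
\big|[\sigma]+P^2[u]\big|\lesssim a^h|u|_2+P^2\big(d\,|\nabla u|_2+d^2s\big).
\]
The mean of the second term is $\mathcal O(d^2s)$, by \eqref{remainders}. The mean of the third is $\mathcal O(a^{2+h}|u|_2)$, by \eqref{mean-value} and $(a/d)^3=a^{2+h}$. With \eqref{apriori}, we obtain
\begin{equation}\label{mean}
\big|[Vv-(\qq-P^2)u]\big|\lesssim P^2d\,|\nabla u|_2+(P^4d^2+a^h)\,|u|_2.
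\end{equation}

\noindent(3) \emph{The general case.} With $c:=[\varphi]$, the mean of the integrand in \eqref{cell} equals
\[
\big[Vv\,(\Hr\varphi-c)\big]-\big[(\qq-P^2)\,u\,(\varphi-c)\big]+c\,\big[Vv-(\qq-P^2)u\big].
\]
By \eqref{Poincare} and \eqref{apriori}, the sum of the first two terms is bounded by a constant times
\[
|\sigma|_1\,|\Hr\varphi-c|_D+|v|_2\,|\Hr\varphi-c|_2+P^2|u|_2\,|\varphi-c|_2\lesssim P^2d\,|u|_2\,|\nabla\varphi|_2.
\]
For the third, we use \eqref{mean} and $|c|\leq|\varphi|_2$. Both $P|w|_2$ and $|\nabla w|_2$ are at most $d^{-\frac32}\|w\|_{P,Q}$. Hence the left-hand side of \eqref{cell} is bounded by a constant times
\[
\big(Pd+(Pd)^2+P^{-2}a^h\big)\,\|u\|_{P,Q}\,\|\varphi\|_{P,Q}.
\]
As $Pd\leq1$, this proves \eqref{cell}.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{Thm-main}}

The layer $\Omega_r$ is handled by a standard form of the trace inequality.

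\begin{lemma}\label{Lem-layer}
For $w\in\mathbb W^{1,1}(\Omega)$, we have $\int_{\Omega_r}|w|\lesssim d\int_\Omega\big(|w|+|\nabla w|\big)$.
\end{lemma}
\begin{proof}
See \textbf{Subsection \ref{App-layer}}.
\end{proof}

Let $v$ be any solution of \eqref{Eq-v}, let $u:=\Hr v$, and let $\varphi\in\HH^1(\Omega)$. Testing \eqref{Eq-v} with $\Hr\varphi$ and using \eqref{symmetry}, we get
\[
\int_\Omega\nabla u\cdot\nabla\varphi=\int_\Omega Vv\,\Hr\varphi+\langle g;\gamma\varphi\rangle.
\]
Here $\langle g;\gamma\varphi\rangle=\aP(u^g,\varphi)$. Moreover, in $\Omega_r$ we have $V=\qq$, $v=u$ and $\Hr\varphi=\varphi$. Therefore
\begin{equation}\label{identity}
\aP(u-u^g,\varphi)=\sum_{j=1}^M\int_{\Omega_j}\Big(Vv\,\Hr\varphi-(\qq-P^2)\,u\varphi\Big)+P^2\int_{\Omega_r}u\varphi.
\end{equation}
By \textbf{Lemma \ref{Lem-cell}} and the Cauchy--Schwarz inequality, the sum is $\mathcal O(\varepsilon\|u\|_P\|\varphi\|_P)$. By \textbf{Lemma \ref{Lem-layer}} with $w=u\varphi$, the last term is $\mathcal O(Pd\,\|u\|_P\|\varphi\|_P)$. Then \eqref{stability} gives
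\[
\|u-u^g\|_P\leq C_1\beta\varepsilon\,\|u\|_P,
\]
with $C_1\lesssim1$. We decrease $\varepsilon_0$ so that $C_1\varepsilon_0\leq\frac12$. It follows that $\|u\|_P\leq2\|u^g\|_P$. Also $\|u^g\|_P\lesssim\beta\|g\|_{\Hm}$, by \eqref{stability} and the trace theorem. Hence
\begin{equation}\label{final}
\|\Hr v-u^g\|_P\lesssim\beta^2\varepsilon\,\|g\|_{\Hm}.
\end{equation}

If $g=0$, then $u=0$. So $v=0$ in $\Omega_r$, and also in each cube, by the first assertion of \textbf{Lemma \ref{Lem-cell}}. Since $V$ is bounded for each fixed $a$, the Fredholm alternative shows that \eqref{Eq-v} is well posed. Finally, $(\Lambda_D-\Lambda_P)(g)=\gamma(\Hr v^g-u^g)$, so \eqref{rate} follows from \eqref{final} and the trace theorem. The proof of \textbf{Theorem \ref{Thm-main}} is complete.

\section{Appendix - Proofs of auxiliary results}\label{Sec-app}

\subsection{Proof of Lemma \ref{Lem-droplet}}\label{App-droplet}

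The change of variables $x=z_j+a\xi$ turns $\tau^{-1}I-N_{D_j}$ into $a^2\big(\frac{\lambda}{1+t}I-N_B\big)$. On the range of $\Pi$, the operator in parentheses is multiplication by $-\lambda t/(1+t)$. On the orthogonal complement, it has an inverse that is bounded uniformly for small $t$, because $\lambda$ is isolated in the spectrum of $N_B$. So $T_j$ exists, and in the variable $\xi$ it equals
\[
a^{-2}\Big(-\frac{1}{\lambda t}\,\Pi+R\Big),\qquad \|R\|_{\mathcal L(\LL^2(B))}\lesssim1.
\]
Consequently,
\begin{gather*}
\|T_jw\|_{\LL^1(D_j)}\leq|D_j|\,\|T_j\|_{\mathcal L(\LL^2(D_j))}\,\|w\|_{\LL^\infty(D_j)}\lesssim\frac at\,\|w\|_{\LL^\infty(D_j)},\\
\int_{D_j}T_j1=-\frac{a\,m^2}{\lambda t}+\mathcal O(a).
\end{gather*}
Since $a\,m^2/(\lambda t)=P^2d^3$ and $a=a^hd^3$, this is \eqref{T}.

\subsection{Proof of Lemma \ref{Lem-layer}}\label{App-layer}

As $\Omega$ is Lipschitz, a neighborhood of $\partial\Omega$ in $\Omega$ is covered by finitely many subsets of $\Omega$ which, after a rotation, have the form
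\[
\{(x',\phi(x')+r):\ x'\in U,\ 0<r<\ell\},\qquad \phi\ \text{Lipschitz}.
\]
They can be chosen so that, for small $d$, their parts $\{0<r<CLd\}$ cover $\Omega_r$, with $C=C(\Omega)$. On almost every vertical segment,
\[
\sup_{0<r<\ell}|w|\leq\int_0^\ell\big(\ell^{-1}|w|+|\partial_rw|\big)\,dr.
\]
We integrate this bound over $x'\in U$ and $0<r<CLd$, and sum over the covering. This proves \textbf{Lemma \ref{Lem-layer}}.

\end{document}
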